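\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\newcommand{\nn}{\mathbf n}
\newcommand{\ii}{\mathrm{I\!I}}

\title{The Abstract Bonnet Theorem via Zeros of Killing Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of Blaom's abstract Bonnet theorem, which reconstructs a hypersurface of Euclidean, elliptic or hyperbolic space from a Lie algebroid of Killing fields. The immersion sends each point to a common zero of the Killing fields in the kernel of the anchor at that point. One differentiation shows that this map is the required primitive, and neither Lie groupoids nor the Frobenius theorem are used. Simple connectivity turns out to be unnecessary in the Euclidean and hyperbolic cases. For the sphere it serves only to choose a sign.
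\end{abstract}

\noindent\emph{Key words:} Bonnet theorem; subgeometry; Lie algebroids; Killing fields

\noindent\emph{Mathematics Subject Classification:} 53C42; 53C30; 53D17

\section{Introduction}

In \cite{Blaom18}, Blaom describes a submanifold of a homogeneous space by recording which infinitesimal symmetries are tangent to it at each point. He axiomatises the resulting data as an \emph{infinitesimal immersion}. His abstract Bonnet theorem says that, over a simply-connected base, every codimension-one infinitesimal immersion into $\R^n$, $S^n$ or $\mathbb H^n$ comes from a hypersurface with the expected fundamental forms. The published proof obtains this hypersurface by integrating a morphism of Lie algebroids. We show that it can be found instead by solving linear equations, one point at a time.

\subsection*{Infinitesimal immersions and their primitives}

Let a Lie group $G$, with Lie algebra $\g$, act transitively on a manifold $M$. Write $\xi m\in T_mM$ for the value at $m$ of the vector field generated by $\xi\in\g$, and put $\g_m=\{\xi\mid \xi m=0\}$. Let $A$ be a Lie algebroid over a connected manifold $\Sigma$, with anchor $\#\colon A\to T\Sigma$, and put $\h=\ker\#$. A Lie algebroid morphism $\omega\colon A\to\g$ is an \emph{infinitesimal immersion} of $\Sigma$ into $M$ \cite[Section~2]{Blaom18} if:
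\begin{enumerate}\itemsep=0pt
\item[\bf I1.] The anchor is surjective.
\item[\bf I2.] The restriction of $\omega$ to each fibre $A_x$ is injective.
\item[\bf I3.] There are points $x_0\in\Sigma$ and $m_0\in M$ with $\omega(\h_{x_0})\subset\g_{m_0}$.
\item[\bf I4.] $\rank A=\dim\g-\dim M+\dim\Sigma$.
\end{enumerate}
Using I2, we regard $A$ as a subbundle of $E=\g\times\Sigma$, and its sections as $\g$-valued functions. To say that $\omega$ is a morphism is then to say that
\begin{equation}\label{mc}
[X,Y]=\dd Y(\#X)-\dd X(\#Y)+\{X,Y\},\qquad X,Y\in\Gamma(A),
\end{equation}
where braces denote the bracket of $\g$, taken pointwise. Since anchors preserve brackets,
\begin{equation}\label{ideal}
[X,Y]\in\Gamma(\h)\qquad\text{for } X\in\Gamma(A),\ Y\in\Gamma(\h).
\end{equation}
By I1 and I4, $\h$ is a subbundle of rank $\dim\g-\dim M$. Any inclusion $\h_x\subset\g_m$ is therefore an equality.

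A smooth map $f\colon\Sigma\to M$ is a \emph{principal primitive} of $\omega$ if
\begin{equation}\label{prim}
\dd f(\#X)=Xf(x)\qquad\text{for all } x\in\Sigma,\ X\in A_x.
\end{equation}
The \emph{primitives} are the maps $l\circ f$, with $f$ a principal primitive and $l\in G$.

This agrees with the definition in \cite{Blaom18}. There one forms the subalgebroid $A(f)\subset T\Sigma\times\g$ of pairs $(u,\xi)$ with $\dd f(u)=\xi f(x)$, where $u\in T_x\Sigma$, and asks for a morphism $A\to A(f)$ over the identity whose $\g$-component is $\Ad_l\circ\,\omega$ for some $l\in G$. The only candidate is $(\#,\Ad_l\circ\,\omega)$. It is always a morphism into $T\Sigma\times\g$, and it lands in $A(f)$ exactly when $l^{-1}\circ f$ satisfies~\eqref{prim}.

\subsection*{The abstract Bonnet theorem}

Now let $M$ be $\R^n$, $S^n$ or $\mathbb H^n$, and let $G$ be its group of orientation-preserving isometries. When $\Sigma$ is oriented and has dimension $n-1$, Blaom attaches to $\omega$ a metric $\langle\,\cdot\,,\cdot\,\rangle_\omega$ and a two-tensor $\ii_\omega$ on $\Sigma$. We recall their definitions in Section~\ref{bonnetS}.

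\begin{Theorem}[the abstract Bonnet theorem]\label{mainT}
Let $\omega$ be an infinitesimal immersion of a connected, oriented $(n-1)$-manifold $\Sigma$ into $M=\R^n$, $S^n$ or $\mathbb H^n$. If $M=S^n$, suppose that $\Sigma$ is simply-connected. Then:
\begin{enumerate}\itemsep=0pt
\item[$1.$] There is a principal primitive $f\colon\Sigma\to M$ of $\omega$ which is an immersion with first and second fundamental forms $\langle\,\cdot\,,\cdot\,\rangle_\omega$ and $\ii_\omega$. In particular, $\ii_\omega$ is symmetric.
\item[$2.$] Every primitive of $\omega$ is $\phi\circ f$ for an isometry $\phi$, which can be taken in $G$ unless $M$ is an even-dimensional sphere.
\item[$3.$] Every immersion with the same fundamental forms as $f$ is $g\circ f$ for some $g\in G$.
\end{enumerate}
\end{Theorem}

For an even-dimensional sphere, the sign of $\ii_\omega$ depends on a choice, and the theorem holds for either choice. For simply-connected $\Sigma$, parts (1) and (2) are \cite[Theorems~1.2 and~5.7]{Blaom18}. Part~(3) is the classical rigidity statement, included so that both senses of uniqueness are covered.

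\subsection*{Earlier work and prerequisites}

The proof in \cite{Blaom18} takes its primitive from a general existence theorem, published in \cite{Blaom22}. There $A$ is shown to be integrable using the Crainic--Fernandes theorem \cite{CF}, and $\omega$ is integrated to a groupoid morphism using Lie's first and second theorems for groupoids. Simple connectivity then makes the resulting map to $M$ well defined. A footnote in \cite{Blaom22} reports an earlier, more complicated argument that did not start from integrability. The Crainic--Fernandes theorem has a more elementary proof for transitive algebroids, due to Meinrenken \cite{Meinrenken}, but that route still requires constructing the groupoid. Finally, \cite{Blaom18} identifies the fundamental forms by computing in a model of $\g\times M$ built from a Cartan connection.

Our starting point is that $\g_m$ determines $m$, up to sign on the sphere. Thus $\h_x$ already tells us what $f(x)$ must be. The sketch in \cite{Blaom17} uses $\h_{x_0}$ in this way to choose the image of one base point, and then integrates. We use $\h_x$ at every point, and observe that the differential equation~\eqref{prim} then holds automatically (Proposition~\ref{keyP}). The only differential equation we solve for Theorem~\ref{mainT} is a linear ordinary one, which extends I3 from $x_0$ to all of $\Sigma$. No result of \cite{Blaom17,Blaom18,Blaom22} is assumed.

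Two of our tools are standard. Describing maps into a homogeneous space by subbundles of a trivial bundle is familiar from the work of Burstall and Rawnsley \cite{BR} and of Burstall and Calderbank \cite{BC10}. The connection on $\h$ defined by a splitting of the anchor is a basic device for transitive Lie algebroids \cite[Section~3.2]{Meinrenken}. Its extension to $E$, used below, is the splitting followed by Blaom's fundamental representation \cite[Section~3]{Blaom18}.

\subsection*{Concluding remarks}

Section~\ref{primS} constructs primitives in a space form, in any codimension, and Section~\ref{bonnetS} completes the proof of Theorem~\ref{mainT}. Section~\ref{kleinS} is not needed for that proof. It shows that the same idea, now combined with the Frobenius theorem, gives the general result quoted as \cite[Theorem~1.1]{Blaom18}.

Blaom deduces the classical Bonnet theorem from the abstract one by constructing $\omega$ from a solution of the Gauss--Codazzi equations, and his deduction applies unchanged. That construction trivialises a flat bundle, which is where simple connectivity is really used. We claim no improvement on the short direct proofs of the classical theorem, such as \cite[Theorem~1.1]{BC04}.

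\subsection*{Conventions}

As in \cite{Blaom18}, the bracket on $\g$ is the one corresponding to the Lie bracket of the generated vector fields. For matrices this means $\{\xi,\eta\}=\eta\xi-\xi\eta$. We assume $n\geq2$, since for $n=1$ the manifold $\Sigma$ in Theorem~\ref{mainT} is a point and there is nothing to prove.

\section{Primitives in a space form}\label{primS}

In this section $\Sigma$ is connected and of any dimension, and $\omega$ is an infinitesimal immersion of $\Sigma$ into the space form $M$ of curvature $s\in\{1,0,-1\}$.

\subsection*{The linear model}

Equip $V=\R\oplus\R^n$ with the quadratic form $q(a,y)=a^2+s|y|^2$. We realise $M$ as the component of $\{q=1\}$ containing $o=(1,0)$, which is a sphere, an affine hyperplane, or a sheet of a hyperboloid. The group $G$ acts linearly on $V$, and the metric $\langle\,\cdot\,,\cdot\,\rangle$ on $M$ is the invariant one that is standard on $T_oM=0\oplus\R^n$. The Lie algebra $\g$ consists of the matrices
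\[
\xi_{b,R}=\begin{pmatrix}0&-s\,b^{\mathsf T}\\ b&R\end{pmatrix},\qquad b\in\R^n,\quad R\in\mathfrak{so}(n),
\]
and $\xi m$ is an ordinary matrix product.

\begin{Lemma}\label{kernelL}
For each $m\in M$, the common kernel in $V$ of the elements of $\g_m$ is the line $\R m$, and $V=\R m\oplus T_mM$.
\end{Lemma}

\begin{proof}
By homogeneity, take $m=o$. Then $\g_m$ is given by $b=0$. As $n\geq2$, no non-zero vector of $\R^n$ is annihilated by all of $\mathfrak{so}(n)$.
\end{proof}

\subsection*{The kernel of the anchor}

The next lemma is deduced from the integrability of $A$ in \cite[Proposition~1.3]{Blaom22}. The following direct proof is valid for any transitive action.

\begin{Lemma}\label{isotropyL}
For every $x\in\Sigma$ there is $m\in M$ with $\h_x=\g_m$.
\end{Lemma}

\begin{proof}
Choose a vector bundle splitting $\sigma\colon T\Sigma\to A$ of the anchor, and define a connection on $E$ by $D_UY=\dd Y(U)+\{\sigma U,Y\}$. For $Y\in\Gamma(\h)$, equations \eqref{mc} and \eqref{ideal} give $D_UY=[\sigma U,Y]\in\Gamma(\h)$. So parallel transport preserves $\h$. Given a smooth path $\gamma\colon[0,1]\to\Sigma$, let $g\colon[0,1]\to G$ solve
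\begin{equation}\label{ode}
\dot g\,g^{-1}=\sigma\dot\gamma,\qquad g(0)=1.
\end{equation}
Since $\frac{\dd}{\dd t}\Ad_g\xi=-\{\sigma\dot\gamma,\Ad_g\xi\}$, parallel transport along $\gamma$ is $\Ad_{g(t)}$. Hence
\begin{equation}\label{transport}
\h_{\gamma(t)}=\Ad_{g(t)}\h_{\gamma(0)}.
\end{equation}
For a path from $x_0$ to $x$, this gives $\h_x=\Ad_{g(1)}\g_{m_0}=\g_{g(1)m_0}$.
\end{proof}

\subsection*{Primitives as common zeros}

Define
\[
L_x=\{v\in V\mid Yv=0\text{ for all }Y\in\h_x\}.
\]
By the two lemmas, $L_x$ is a line spanned by a point of $M$. The bundle map $V\times\Sigma\to\Hom(\h,V)$ given by $v\mapsto(Y\mapsto Yv)$ therefore has constant rank, and its kernel $L$ is a smooth line bundle.

\begin{Proposition}\label{keyP}
A smooth map $f\colon\Sigma\to M$ is a principal primitive of $\omega$ if and only if it is a section of $L$. In that case $\h_x=\g_{f(x)}$ for all $x$, and $f$ is an immersion.
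\end{Proposition}

\begin{proof}
Taking $X\in\h$ in \eqref{prim} shows that a principal primitive is a section of $L$.

Conversely, let $f$ be a section of $L$. Then $\h_x\subset\g_{f(x)}$, so equality holds. Let $X\in\Gamma(A)$ and $Y\in\Gamma(\h)$. Differentiating $Yf=0$ gives $\dd Y(\#X)f=-Y\dd f(\#X)$. By \eqref{ideal} and \eqref{mc},
\[
0=[X,Y]f=\dd Y(\#X)f+YXf-XYf=Y\bigl(Xf-\dd f(\#X)\bigr).
\]
At each $x$, the vector $Xf-\dd f(\#X)\in T_{f(x)}M$ is thus annihilated by all of $\g_{f(x)}$. It vanishes by Lemma~\ref{kernelL}, which proves \eqref{prim}.

Finally, if $X\in A_x$ and $\dd f(\#X)=0$, then $X\in\g_{f(x)}=\h_x$ by \eqref{prim}, so $\#X=0$. As the anchor is surjective, $f$ is an immersion.
\end{proof}

\begin{Theorem}\label{primT}
If $M=\R^n$ or $\mathbb H^n$, then $\omega$ has exactly one principal primitive. If $M=S^n$, it has exactly two, $f$ and $-f$, when $L$ is trivial, and none otherwise. In particular, it has two when $\Sigma$ is simply-connected.
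\end{Theorem}

\begin{proof}
The form $q$ is positive definite on $L$, so the vectors of $L$ with $q=1$ form a smooth double cover of $\Sigma$. If $s\leq0$, then $|a|\geq1$ on $\{q=1\}$, and $M$ is the part where $a>0$. This selects one sheet of the cover. If $s=1$, the whole cover takes values in $M$, and it has a section exactly when $L$ is trivial. Now apply Proposition~\ref{keyP}.
\end{proof}

\begin{Remark}
In Euclidean space the primitive has a closed formula. If the Killing fields $y\mapsto b_i+R_iy$ form a basis of $\h_x$, then $\sum R_i^2$ is negative definite, and the equations $b_i+R_if(x)=0$ give
\[
f(x)=-\Bigl(\sum_i R_i^2\Bigr)^{-1}\sum_i R_ib_i .
\]
For the sphere the obstruction can occur. The Killing fields tangent to $\R P^{n-1}\subset\R P^n$ at its various points define an infinitesimal immersion of $\R P^{n-1}$ into $S^n$, because $S^n$ and $\R P^n$ have the same isotropy algebras. Here $L$ is the tautological line bundle, which is not trivial.
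\end{Remark}

\section{The fundamental forms and the Bonnet theorem}\label{bonnetS}

We now adopt the hypotheses of Theorem~\ref{mainT}. The definitions in this section are those of \cite[Section~5]{Blaom18}, written so as to treat the three geometries together.

\subsection*{An invariant quadratic form}

If $s=\pm1$, put $\g'=\g$ and $Q(\xi,\eta)=-\frac s2\tr(\xi\eta)$, a multiple of the Killing form. If $s=0$, let $\g'\subset\g$ be the ideal of translations, given by $R=0$, and let $Q$ be its Euclidean inner product. In all cases $Q$ is a non-degenerate, $\Ad$-invariant form on $\g'$, and
\[
Q(\xi_{b,R},\xi_{b',R'})=b\cdot b'-\tfrac s2\tr(RR').
\]
For a subspace $W\subset\g$, let $W^\perp$ denote the $Q$-orthogonal of $W\cap\g'$ in $\g'$.

\begin{Lemma}\label{evalL}
For each $m\in M$, the map $\xi\mapsto\xi m$ is an isometry of $(\g_m^\perp,Q)$ onto $T_mM$. If $\xi\in\g_m^\perp$, and $w\in T_mM$ is orthogonal to $\xi m$, then the matrix $\xi$ annihilates $w$.
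\end{Lemma}

\begin{proof}
Take $m=o$. Then $\g_m^\perp$ is given by $R=0$, and we have $\xi_{b,0}\,o=(0,b)$ and $\xi_{b,0}(0,y)=(-s\,b\cdot y,0)$.
\end{proof}

\subsection*{The fundamental forms of an infinitesimal immersion}

By Lemmas~\ref{isotropyL} and~\ref{evalL}, we have $E=\h\oplus\h^\perp$, and $Q$ is an inner product on $\h^\perp\cong E/\h$. Its restriction to $T\Sigma\cong A/\h\subset E/\h$ is the \emph{first fundamental form} $\langle\,\cdot\,,\cdot\,\rangle_\omega$.

To orient $E/\h$ at $x$, choose $m$ with $\h_x=\g_m$ and use the evaluation isomorphism $\g/\g_m\to T_mM$. On the sphere, replacing $m$ by $-m$ composes this isomorphism with the derivative of the antipodal map, which preserves orientation for odd $n$ and reverses it for even $n$. For an even-dimensional sphere one therefore fixes either of the two orientations of $E/\h$.

Since $A=\h\oplus(A\cap\h^\perp)$, the bundle $A^\perp$ is the line orthogonal to $T\Sigma$ in $\h^\perp\cong E/\h$. The \emph{normal} $\nu$ of $\omega$ is its unit section that completes positive bases of $T\Sigma$ to positive bases of $E/\h$. As $Q(\nu,\nu)=1$, the derivative $\dd\nu$ takes values in $(\R\nu)^\perp=A\cap\g'$. The \emph{second fundamental form} is
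\[
\ii_\omega(u,v)=-\langle u,\#\,\dd\nu(v)\rangle_\omega .
\]

\subsection*{Proof of the abstract Bonnet theorem}

\begin{proof}[Proof of Theorem~\ref{mainT}]
(1) By Theorem~\ref{primT} there is a principal primitive $f$. By Proposition~\ref{keyP} it is an immersion, and $\h_x=\g_{f(x)}$. Evaluation $\xi\mapsto\xi f(x)$ is thus an isometry $E/\h\to f^*TM$, by Lemma~\ref{evalL}. According to \eqref{prim}, its restriction to $T\Sigma$ is $\dd f$. So $f$ has first fundamental form $\langle\,\cdot\,,\cdot\,\rangle_\omega$.

This isometry preserves orientation. For an even-dimensional sphere we arrange this by replacing $f$ with $-f$ if necessary, and in the other cases it holds by definition. Hence $\nn=\nu f$ is the positive unit normal of $f$. For $v\in T\Sigma$, the vector $\dd f(v)$ is orthogonal to $\nu f$, so $\nu\,\dd f(v)=0$ by Lemma~\ref{evalL}. The product rule and \eqref{prim} now give
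\[
\dd\nn(v)=\dd\nu(v)f+\nu\,\dd f(v)=\dd f\bigl(\#\,\dd\nu(v)\bigr).
\]
This vector is tangent to $M$, so it is also the covariant derivative of $\nn$. The second fundamental form of $f$ is therefore
\[
\ii(u,v)=-\langle\dd f(u),\dd\nn(v)\rangle=-\langle u,\#\,\dd\nu(v)\rangle_\omega=\ii_\omega(u,v).
\]

(2) By Theorem~\ref{primT}, the primitives are the maps $l\circ f$ with $l\in G$, together with the maps $(-l)\circ f$ when $M=S^n$. In the latter case $-l\in\mathrm O(n+1)$, and $-l\in G$ when $n$ is odd.

(3) We recall the classical argument. Let $f'$ have the same fundamental forms as $f$, and let $\nn'$ be its positive unit normal. As $G$ acts simply transitively on positive orthonormal frames, there is a smooth map $g\colon\Sigma\to G$ such that
\begin{equation}\label{frames}
gf=f',\qquad g\,\dd f(W)=\dd f'(W),\qquad g\nn=\nn'
\end{equation}
for all vector fields $W$. The two immersions have the same Levi-Civita connection $\nabla$ and shape operator $S$, so both satisfy the Gauss--Weingarten equations
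\[
\dd\bigl(\dd f(W)\bigr)(U)=\dd f(\nabla_UW)+\ii(U,W)\nn-s\langle U,W\rangle_\omega f,\qquad \dd\nn(U)=-\dd f(SU).
\]
Differentiating \eqref{frames} then shows that $\dd g(U)$ annihilates $f$, $\nn$ and every $\dd f(W)$. These vectors span $V$, so $g$ is constant.
\end{proof}

\section{Primitives in an arbitrary Klein geometry}\label{kleinS}

Let $G$ now be any Lie group acting transitively on $M$, and let $\omega$ be an infinitesimal immersion of a connected manifold $\Sigma$ into $M$. The common zeros of $\h_x$ need no longer be isolated, but they form a flat bundle over $\Sigma$. We obtain primitives as leaves covering the base. This last step is the usual graph technique; compare \cite[Proposition~3.5]{MM}.

\subsection*{The bundle of common zeros}

Put $Z=\{(x,m)\in\Sigma\times M\mid\h_x=\g_m\}$. Let $H$ be the stabiliser of $m_0$, and let $N\supset H$ be the normaliser of $\g_{m_0}$ in $G$. Then $N$ is closed, and the fibre $Z_{x_0}=Nm_0\cong N/H$ is an embedded submanifold of $M$. Each $X\in\Gamma(A)$ defines a vector field on $\Sigma\times M$ by
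\[
\widehat X(x,m)=\bigl(\#X(x),\,X(x)m\bigr).
\]

\begin{Lemma}\label{flatL}
The set $Z$ is a smooth fibre bundle over $\Sigma$, on which the fields $\widehat X$ span a flat connection. Parallel transport along any smooth path $\gamma$ is given by $m\mapsto g(t)m$, with $g$ as in \eqref{ode}.
\end{Lemma}

\begin{proof}
By \eqref{transport}, $Z_{\gamma(t)}=g(t)Z_{\gamma(0)}$. Apply this to a path from $x_0$ to the centre of a coordinate ball $B$, and then to the radii of $B$. We obtain a smooth map $k\colon B\to G$ with $Z_x=k(x)Z_{x_0}$, so $Z$ is a smooth, locally trivial subbundle of $\Sigma\times M$.

At points of $Z$, the vector $\widehat X$ depends only on $\#X$. These vectors are therefore the velocities of the curves $(\gamma(t),g(t)m)$ with $m\in Z_{\gamma(0)}$, and these curves lie in $Z$. So the fields $\widehat X$ span a distribution on $Z$ complementary to the fibres, with the stated parallel transport. It is involutive, because \eqref{mc} gives $[\widehat X,\widehat Y]=\widehat{[X,Y]}$.
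\end{proof}

\subsection*{Monodromy and symmetries}

The \emph{monodromy} of $\omega$ at $(x_0,m_0)$ assigns to a loop $\gamma$ based at $x_0$ the endpoint of the solution of $\dot m=a(t)m$, $m(0)=m_0$, where $a$ is any lift of $\dot\gamma$ to $A$; see \cite[Proposition~1.6]{Blaom22}. The curve $g(t)m_0$ is a zero of $\h_{\gamma(t)}$, so it is that solution for every lift $a$. Thus the monodromy is parallel transport of $m_0$ in $Z$. It is \emph{trivial} if it always returns $m_0$.

Following \cite[Section~2]{Blaom18}, call the geometry \emph{simple} if $N$ normalises $H$. A diffeomorphism $\phi$ of $M$ is a \emph{symmetry} if there is $l\in G$ with $\phi(gm)=lgl^{-1}\phi(m)$ for all $g$ and $m$.

\begin{Theorem}[{Blaom \cite[Theorem~1.1]{Blaom18}, \cite{Blaom22}}]
The infinitesimal immersion $\omega$ has a principal primitive with $f(x_0)=m_0$ if and only if its monodromy at $(x_0,m_0)$ is trivial. In that case $f$ is unique, $f$ is an immersion, and $A$ is integrable. If the geometry is simple, the condition does not depend on the choice of $(x_0,m_0)\in Z$, and any two primitives differ by a symmetry.
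\end{Theorem}

\begin{proof}
By \eqref{prim}, the principal primitives are the parallel sections of $Z$. The connection is flat and has parallel transport along all paths, so its leaves are covering spaces of $\Sigma$. The leaf through $(x_0,m_0)$ is the graph of a section exactly when the monodromy is trivial. This gives the existence criterion and uniqueness. The map $f$ is an immersion as in Proposition~\ref{keyP}.

The morphism $(\#,\omega)\colon A\to A(f)$ is injective, and hence an isomorphism by I4. So $A$ is the Lie algebroid of the Lie groupoid $\{(y,g,x)\in\Sigma\times G\times\Sigma\mid f(y)=gf(x)\}$.

Suppose that $N$ normalises $H$. Each $r\in N$ then defines a $G$-equivariant diffeomorphism $\phi_r(gm_0)=grm_0$ of $M$. These maps form a group which preserves \eqref{prim} and acts transitively on every fibre of $Z$. So if one parallel section exists, there is one through every point of $Z$, and any two differ by some $\phi_r$. Any two primitives then differ by some $l\circ\phi_r$ with $l\in G$, which is a symmetry.
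\end{proof}

\begin{thebibliography}{9}
\small\itemsep=0pt

\bibitem{Blaom17}
Blaom A.D., The Lie algebroid associated with a hypersurface, arXiv:1702.03452.

\bibitem{Blaom18}
Blaom A.D., Lie algebroid invariants for subgeometry, \textit{SIGMA} \textbf{14} (2018), 062, 36~pages, arXiv:1703.03851.

\bibitem{Blaom22}
Blaom A.D., A characterisation of smooth maps into a homogeneous space, \textit{SIGMA} \textbf{18} (2022), 029, arXiv:1702.02717.

\bibitem{BC04}
Burstall F.E., Calderbank D.M.J., Submanifold geometry in generalized flag manifolds, \textit{Rend. Circ. Mat. Palermo~(2) Suppl.} \textbf{72} (2004), 13--41.

\bibitem{BC10}
Burstall F.E., Calderbank D.M.J., Conformal submanifold geometry I--III, arXiv:1006.5700.

\bibitem{BR}
Burstall F.E., Rawnsley J.H., Twistor theory for Riemannian symmetric spaces, \textit{Lecture Notes in Math.}, Vol.~1424, Springer-Verlag, Berlin, 1990.

\bibitem{CF}
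Crainic M., Fernandes R.L., Integrability of Lie brackets, \textit{Ann. of Math.} \textbf{157} (2003), 575--620.

\bibitem{Meinrenken}
Meinrenken E., On the integration of transitive Lie algebroids, arXiv:2007.07120.

\bibitem{MM}
Moerdijk I., Mr\v{c}un J., On integrability of infinitesimal actions, \textit{Amer. J. Math.} \textbf{124} (2002), 567--593, arXiv:math/0006042.

\end{thebibliography}
\end{document}
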